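\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\bfk}{{\bf k}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bm}{{\bf m}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\calf}{{\mathcal F}}
\newcommand{\calh}{{\mathcal H}}
\newcommand{\fR}{{\mathfrak R}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Sums of nilpotent rings and Dynkin diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Kegel from 1963, a ring that is the sum of two nilpotent subrings is nilpotent. In 1976 Bokut showed that three summands behave very differently: every algebra embeds in a simple algebra that is the sum of three nilpotent subalgebras. These results leave open which nilpotency indices of the summands force the sum to be nilpotent.

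This paper gives the complete answer. Sums of subrings of indices $n_1,\dots,n_r$ are always nilpotent exactly when the star with arms $n_1,\dots,n_r$ is a Dynkin diagram. In particular, a sum of three subrings with zero multiplication is nilpotent. For all other indices, every algebra embeds in a simple sum. As an application, we show that such a sum can be a unital Banach algebra exactly when the star is wild.
\end{abstract}

\maketitle

\section{Introduction}

We determine the indices $n_1,\dots,n_r$ for which a sum of nilpotent subrings of these indices must be nilpotent. For all remaining indices we construct simple algebras that are such sums. As an application, we solve the corresponding problem for unital Banach algebras.
\medskip

Let $\bn=(n_1,\dots,n_r)$ be a tuple of integers $n_i\geq 2$. An associative ring $R$ is {\bf of type $\bn$} if it has subrings $A_1,\dots,A_r$ with
\begin{equation}
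R=A_1+\cdots+A_r,\qquad A_i^{n_i}=0,\quad 1\leq i\leq r.
\label{eq:type}
\end{equation}
The sum is one of additive groups and need not be direct. Kegel~\cite{Ke} proved that $R$ is nilpotent when $r=2$. His theorem started a long study of sums of two subrings. Thus Kelarev~\cite{Kl} found a sum of two locally nilpotent rings that is not nil, and K\k{e}pczyk~\cite{Kp} proved that a sum of two PI rings is PI. The parallel problem for products of two nilpotent groups has also seen recent progress~\cite{LNG}.

For more summands, Bokut~\cite{Bo} embedded an arbitrary algebra in a simple sum of three nilpotent subalgebras, and in a simple sum of four prescribed subalgebras of suitable size. We regard the existence of simple algebras of types $(3,3,3)$ and $(2,2,2,2)$ as due to him. The question that remains between the two theorems is which types force nilpotency. We have not found it answered for any type $(n_1,n_2,2)$, including the smallest one, $(2,2,2)$.
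\medskip

Our answer is governed by the number
$$
\chi(\bn)=2-\sum_{i=1}^r\Big(1-\frac1{n_i}\Big),
$$
or equivalently by the {\bf star} obtained by gluing $r$ paths with $n_1,\dots,n_r$ vertices at one end. Kegel's theorem is the case of the Dynkin diagrams of type $A$. Nilpotency persists for $D$ and $E$, and stops there.

Stars are known to control several related problems, such as finiteness of orbits on multiple flag varieties~\cite{MWZ} and the additive Deligne--Simpson problem~\cite{CB}. Those problems concern finite dimensional spaces. Ours has no content in finite dimension, since a finite dimensional algebra spanned by nilpotent elements is nilpotent by a theorem of Wedderburn. To use a trace in infinite dimension, we record the decomposition~(\ref{eq:type}) by linear operators and pass to a minimal non-nilpotent quotient of a free algebra with operators. The passage to such a quotient is a familiar device from PI theory, and the density lemma that we prove for it is modelled on Martindale's~\cite{Ma}.

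There is also a literature on writing a single operator as a sum of nilpotent ones. On an infinite dimensional Hilbert space, every operator is a sum of five square-zero operators~\cite{PT}, while the identity is not a sum of four~\cite{WW}. On an infinite dimensional vector space, four suffice for every endomorphism~\cite{SP}. We extend these statements to all types, with summands taken from subalgebras that do not depend on the operator.
\medskip

The results are collected in the following table.
$$
\begin{array}{c|c|c|c}
 & \text{star} & \text{rings of type }\bn & \text{unital Banach algebras of type }\bn\\ \hline
\chi(\bn)>0 & \text{Dynkin} & \text{all nilpotent} & \text{none}\\
\chi(\bn)=0 & \text{affine} & \text{can be simple} & \text{none}\\
\chi(\bn)<0 & \text{wild} & \text{can be simple} & \text{include } B(\calh)
\end{array}
$$
In Section~\ref{sec:dynkin} we prove nilpotency in the Dynkin case (Theorem~\ref{thm:nil}). The index of nilpotency is bounded in terms of $\bn$, but our proof gives no explicit bound. In Section~\ref{sec:affine} we decompose matrix algebras according to the four affine types (Proposition~\ref{pp:matrix}) and deduce the embedding into simple algebras (Theorem~\ref{thm:simple}). Banach algebras are treated in Section~\ref{sec:banach} (Theorem~\ref{thm:banach}).
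\medskip

\noindent{\bf Notations:}
Rings and algebras are associative and need not have an identity. A unital algebra is assumed to be nonzero. The letter $\bfk$ denotes an arbitrary field. For a $\bfk$-algebra, the $A_i$ in Eq.~(\ref{eq:type}) are required to be subalgebras, and ideals, submodules and module maps are understood to be $\bfk$-linear. Products such as $AB$ and $R^m$ denote additive spans, while $R^{\oplus d}$ is a direct sum. We write $[t,S]=\{ty-yt\mid y\in S\}$.

\section{Sums of nilpotent rings of Dynkin type}
\label{sec:dynkin}

We first recall what is needed about representations of stars. We then introduce the free algebra in which the nilpotency theorem will be proved.

\subsection{Stars and flagged spaces}

Up to order, the types with $\chi(\bn)>0$ are those with $r\leq 2$ together with
$$
(n,2,2),\quad (3,3,2),\quad (4,3,2),\quad (5,3,2).
$$
Their stars are the Dynkin diagrams $A$, $D_{n+2}$, $E_6$, $E_7$ and $E_8$. The types with $\chi(\bn)=0$ are the {\bf affine types}
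\begin{equation}
(2,2,2,2),\quad (3,3,3),\quad (4,4,2),\quad (6,3,2).
\label{eq:affine}
\end{equation}
Say that $\bn$ {\bf dominates} $\bm$ if, up to order, $\bn$ arises from $\bm$ by increasing entries and adjoining new ones. A ring of type $\bm$ is then also of type $\bn$. By inspection, every $\bn$ with $\chi(\bn)\leq 0$ dominates an affine type, and every $\bn$ with $\chi(\bn)<0$ dominates one of
\begin{equation}
(2,2,2,2,2),\quad (3,2,2,2),\quad (4,3,3),\quad (5,4,2),\quad (7,3,2).
\label{eq:wild}
\end{equation}

A {\bf flagged space} is a $\bfk$-vector space $V$, of any dimension, with $r$ chains of subspaces
$$
0=V_i^0\subseteq V_i^1\subseteq\cdots\subseteq V_i^{n_i}=V,\qquad 1\leq i\leq r.
$$
A morphism is a linear map that respects all these subspaces. We write $\Hom(V,W)$ for the morphisms and $\Hom_\bfk(V,W)$ for all linear maps. Orient the edges of the star towards its center. Then flagged spaces are the representations of this quiver whose structure maps are injective. They form a full subcategory that is closed under direct summands.

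We will use the following classical theorem. Part~(a) is due to Gabriel~\cite{Ga} and Bernstein--Gelfand--Ponomarev~\cite{BGP}, and part~(b) to Auslander~\cite{Au} and Ringel--Tachikawa~\cite{RT}.

\begin{theorem}
Consider the representations over $\bfk$ of a quiver whose underlying graph is a Dynkin diagram.
\begin{enumerate}
\item Up to isomorphism there are finitely many finite dimensional indecomposables $X_1,\dots,X_s$. They satisfy $\End(X_a)=\bfk$ and can be numbered so that $\Hom(X_a,X_b)=0$ for $a>b$.
\item Every representation, of any dimension, is a direct sum of copies of $X_1,\dots,X_s$.
\end{enumerate}
\label{thm:gabriel}
\end{theorem}

\begin{lemma}
Let $\chi(\bn)>0$ and let $V\neq 0$ be a flagged space. There is a finite dimensional flagged space $X$ such that $H=\Hom(X,V)$ is nonzero and has the following properties.
\begin{enumerate}
\item If $x_1,\dots,x_d$ is a basis of $X$ and $f_1,\dots,f_d\in H$ satisfy $\sum_l f_l(x_l)=0$, then all $f_l$ are zero.
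\label{it:eval}
\item For every nonzero $f\in H$ there is $g\in\Hom(V,X)$ with $g\circ f=\id_X$.
\label{it:split}
\end{enumerate}
\label{lem:test}
\end{lemma}

\begin{proof}
Decompose $V$ by Theorem~\ref{thm:gabriel}, and let $X$ be the summand $X_a$ with the largest $a$ that occurs. Then $V=V'\oplus V''$, where $V'$ is a direct sum of copies of $X$ and $\Hom(X,V'')=0$. Since $X$ is finite dimensional and $\End(X)=\bfk$, the evaluation $x\otimes f\mapsto f(x)$ is an isomorphism $X\otimes H\to V'$ of flagged spaces. Its injectivity is~(\ref{it:eval}). For~(\ref{it:split}), choose a linear form $\lambda$ on $H$ with $\lambda(f)=1$, and let $g$ be $\id_X\otimes\lambda$ on $V'$ and zero on $V''$.
\end{proof}

\subsection{The free algebra of type $\bn$}
\label{ss:free}

Let $R$ be a $\bfk$-algebra of type $\bn$. Choose subspaces of the $A_i$ whose direct sum is $R$. The corresponding projections are linear operators $P_1,\dots,P_r$ satisfying
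\begin{equation}
u=P_1(u)+\cdots+P_r(u),\qquad P_i(u_1)\cdots P_i(u_{n_i})=0,\quad 1\leq i\leq r,
\label{eq:ops}
\end{equation}
for all $u,u_1,u_2,\ldots\in R$.

The free algebra with such operators is obtained from planar rooted forests, by the recursion on depth used in~\cite{EG,Gu}. Let $Y=\{y_1,y_2,\dots\}$ and let $\calf_0$ be the free semigroup on $Y$. Let $\calf_{m+1}$ be the free semigroup on the disjoint union
$$
Y\cup\lfloor\calf_m\rfloor_1\cup\cdots\cup\lfloor\calf_m\rfloor_r,
$$
where $\lfloor F\rfloor_i$ is the tree formed by joining the forest $F$ to a new root labelled $i$. Put $\calf=\bigcup_m\calf_m$, and give the semigroup algebra $\bfk\calf$ the linear operators $P_i(F)=\lfloor F\rfloor_i$. By induction on $m$, any map from $Y$ to an algebra with $r$ linear operators extends uniquely to an algebra homomorphism on $\bfk\calf$ that commutes with the operators.

Let $\fR$ be the quotient of $\bfk\calf$ by the smallest ideal that is closed under the $P_i$ and imposes Eq.~(\ref{eq:ops}). It is free on $Y$ among algebras with operators satisfying Eq.~(\ref{eq:ops}), and each of its elements involves only finitely many of the $y_l$. If $\fR^N=0$, then $R^N=0$ for every $\bfk$-algebra $R$ of type $\bn$, because $y_1,\dots,y_N$ can be sent to arbitrary elements of $R$.

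A {\bf substitution} is an algebra endomorphism of $\fR$ that commutes with the $P_i$. The images of the $y_l$ determine it and can be prescribed freely. A subspace is {\bf stable} if every substitution maps it into itself. We emphasize that a stable ideal need not be closed under the $P_i$.

We can now state the main theorem of this paper. Its proof occupies the next subsection.

\begin{theorem}
If $\chi(\bn)>0$, then there is an integer $N=N(\bn)$ such that $R^N=0$ for every ring $R$ of type $\bn$.
\label{thm:nil}
\end{theorem}

\subsection{The proof of Theorem~\ref{thm:nil}}

The main step is to show that $\fR$ is nilpotent for every field $\bfk$. Suppose that it is not.

A stable ideal contains $\fR^m$ if and only if it contains the single element $y_1\cdots y_m$. So by Zorn's lemma there is a stable ideal $J$ that is maximal among those containing no power of $\fR$. Put $R=\fR/J$, and let $A_i\subseteq R$ be the image of the subspace $P_i(\fR)$. Then $R=A_1+\cdots+A_r$ and $A_i^{n_i}=0$. Substitutions induce endomorphisms of $R$. They act on $R^{\oplus d}$ componentwise, so we can speak of stable subspaces there too. By the choice of $J$,
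\begin{equation}
\begin{array}{c}
R\text{ is not nilpotent, and every nonzero stable ideal of }R\\
\text{contains a power of }R.
\end{array}
\label{eq:minimal}
\end{equation}
We make $R$ into a flagged space $V$ by setting $V_i^0=0$ and
$$
V_i^j=\{v\in R\mid A_i^jv=0\},\qquad 1\leq j\leq n_i.
$$
Note that $A_iV_i^j\subseteq V_i^{j-1}$.

\begin{lemma}
\begin{enumerate}
\item Each $V_i^j$ is a stable right ideal of $R$.
\label{it:stable}
\item If $v\in R$ and $vR^m=0$ for some $m\geq1$, then $v=0$.
\label{it:faithful}
\end{enumerate}
\label{lem:stable}
\end{lemma}

\begin{proof}
(\ref{it:stable}). Clearly $V_i^j$ is a right ideal. Let $j\geq 1$, and let $v\in\fR$ represent an element of $V_i^j$ and involve only $y_1,\dots,y_q$. Then
$$
P_i(y_{q+1})\cdots P_i(y_{q+j})\,v\in J.
$$
Given a substitution $\sigma$ and elements $u_1,\dots,u_j\in\fR$, apply a substitution that agrees with $\sigma$ on $y_1,\dots,y_q$ and sends $y_{q+l}$ to $u_l$. We obtain $P_i(u_1)\cdots P_i(u_j)\,\sigma(v)\in J$. Thus $\sigma(v)$ represents an element of $V_i^j$.

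(\ref{it:faithful}). The set $\{v\in R\mid vR^m=0\}$ is an ideal. It is stable by the same argument, applied to $v\,y_{q+1}\cdots y_{q+m}$. If it were nonzero, it would contain a power of $R$ by Eq.~(\ref{eq:minimal}), and $R$ would be nilpotent.
\end{proof}

The next lemma takes the place of the density theorem, which is not available because $R$ may have no irreducible modules.

\begin{lemma}
Let $D$ be a stable sub-bimodule of $R^{\oplus d}$. For some $m\geq 1$, one of the following holds.
\begin{enumerate}
\item $(R^m)^{\oplus d}\subseteq D$.
\label{it:dense}
\item There are left $R$-module maps $\theta_1,\dots,\theta_d:R^m\to R$, one of which is the inclusion, such that $\sum_l\theta_l(v_l)=0$ for all $(v_1,\dots,v_d)\in D\cap(R^m)^{\oplus d}$.
\label{it:dep}
\end{enumerate}
\label{lem:density}
\end{lemma}

\begin{proof}
Suppose that~(\ref{it:dense}) fails for every $m$. For $0\leq j\leq d$, let $D_j$ be the projection of $D$ to the first $j$ components. Take the least $j\geq 1$ for which $D_j$ contains none of the $(R^m)^{\oplus j}$, and fix $m$ with $(R^m)^{\oplus(j-1)}\subseteq D_{j-1}$. The set
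$$
I=\{v\in R\mid (0,\dots,0,v)\in D_j\}
$$
is a stable ideal of $R$.

If $I\neq0$, then $R^q\subseteq I$ for some $q$. For $u\in (R^m)^{\oplus(j-1)}$, choose $v$ with $(u,v)\in D_j$. For $y\in R^q$ we have $(uy,vy)\in D_j$ and $vy\in I$, and so $(uy,0)\in D_j$. The elements $uy$ span $(R^{m+q})^{\oplus(j-1)}$. Since also $R^{m+q}\subseteq I$, it follows that $D_j$ contains $(R^{m+q})^{\oplus j}$, contrary to the choice of $j$.

Therefore $I=0$, and $D_j$ is the graph of a bimodule map $\theta:D_{j-1}\to R$. For $l<j$, let $\theta_l$ be the restriction of $-\theta$ to the $l$-th summand of $(R^m)^{\oplus(j-1)}$. Let $\theta_j$ be the inclusion, and let $\theta_l=0$ for $l>j$. These maps satisfy~(\ref{it:dep}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nil}]
Apply Lemma~\ref{lem:test} to the flagged space $V=R$ to obtain $X$ and $H$. A basis $x_1,\dots,x_d$ of $X$ identifies $\Hom_\bfk(X,R)$ with the bimodule $R^{\oplus d}$. By Lemma~\ref{lem:stable}, $H$ is a stable right submodule, and
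\begin{equation}
0\neq HR^m\subseteq H\cap (R^m)^{\oplus d}\qquad\text{for all }m\geq 1.
\label{eq:nonzero}
\end{equation}
Hence $D=H+RH$ is a stable sub-bimodule. We show that both alternatives of Lemma~\ref{lem:density} are impossible.

First suppose that alternative~(\ref{it:dep}) holds. Take a nonzero $f\in HR^m$. For $j\geq1$ and $x\in X_i^j$ we have
$$
A_i^j\,\theta_l(f(x))=\theta_l\big(A_i^jf(x)\big)=0.
$$
So $\theta_l\circ f$ is again in $H$. Since $f\in D\cap(R^m)^{\oplus d}$, we also have $\sum_l(\theta_l\circ f)(x_l)=0$. By Lemma~\ref{lem:test}.(\ref{it:eval}), all $\theta_l\circ f$ vanish. One of them is $f$, which is a contradiction.

Next suppose that alternative~(\ref{it:dense}) holds. Multiplying on the left by $R$, we get
\begin{equation}
\Hom_\bfk(X,R^{m+1})\subseteq RD\subseteq RH.
\label{eq:full}
\end{equation}
Let $g\in\Hom(V,X)$. For $a\in A_i$ and $f\in H$, the linear endomorphism $g\circ(af)$ of $X$ maps each $X_i^j$, $j\geq1$, into $X_i^{j-1}$. So it is nilpotent and has trace zero. As $R=A_1+\cdots+A_r$, we obtain
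$$
\tr(g\circ h)=0\qquad\text{for all }h\in RH.
$$
By Eq.~(\ref{eq:full}) this applies to every linear map $h:X\to R^{m+1}$. Letting $h$ run through the maps of rank one gives $g(R^{m+1})=0$. Now take a nonzero $f\in HR^{m+1}$, as provided by Eq.~(\ref{eq:nonzero}). Then $g\circ f=0$ for every $g\in\Hom(V,X)$, contradicting Lemma~\ref{lem:test}.(\ref{it:split}).

This proves that $\fR$ is nilpotent. So for each field $\bfk$, the $\bfk$-algebras of type $\bn$ have a common nilpotency bound. Let $N_0$ be such a bound for $\mathbb Q$, and $N_p$ one for $\mathbb F_p$.

It remains to pass to rings. If $R$ is any ring of type $\bn$, then $R\otimes\mathbb Q$ and $R/pR$ are algebras of type $\bn$. Hence $R^{N_0}$ is a torsion group and $R^{N_p}\subseteq pR$. We claim that a single integer $e\geq2$ annihilates $R^{N_0}$ for all such $R$. Otherwise choose, for each $e$, a ring $R_e$ of type $\bn$ and a product of $N_0$ of its elements that is not annihilated by $e$. Then $\prod_eR_e$ is a ring of type $\bn$ in which a product of $N_0$ elements has infinite additive order, which is impossible.

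Write $e=p_1\cdots p_s$ as a product of primes and put $N'=N_{p_1}+\cdots+N_{p_s}$. Then $R^{N'}\subseteq eR$, and therefore $R^{N'+N_0}\subseteq eR^{N_0}=0$.
\end{proof}

\section{Simple algebras of affine type}
\label{sec:affine}

We now show that Theorem~\ref{thm:nil} fails for every other type. In a matrix algebra, nilpotent subalgebras of affine type can cover everything apart from the trace. We then choose a coefficient algebra in which the trace gives no obstruction.

\subsection{Matrix algebras}

For a matrix over a noncommutative algebra, the {\bf trace} still means the sum of the diagonal entries. The matrix units are denoted by $e_{ab}$.

\begin{prop}
Let $\bn$ be one of the types in Eq.~{\rm(\ref{eq:affine})} and let $d=n_1$. Let $S$ be a unital $\bfk$-algebra and $t\in S$. There are subalgebras $A_1,\dots,A_r$ of $M_d(S)$ with $A_i^{n_i}=0$ whose sum contains every matrix with trace in $[t,S]$. Moreover, $A_1$ is the algebra of strictly upper triangular matrices.
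\label{pp:matrix}
\end{prop}

\begin{proof}
Let $\Sigma$ denote the sum of the subalgebras to be defined. It is enough to arrange the following three properties.
\begin{itemize}
\item[(i)] $\Sigma$ contains all matrices with zero diagonal.
\item[(ii)] For each edge $\{a,b\}$ of some connected graph on the $d$ indices, and each $y\in S$, $\Sigma$ contains a matrix with diagonal $y(e_{aa}-e_{bb})$.
\item[(iii)] Every element of $[t,S]$ is the trace of a matrix in $\Sigma$.
\end{itemize}
Indeed, (i) and (ii) show that $\Sigma$ contains all matrices of trace zero. For the first three types we have $n_2=d$. We then take $A_2$ to be the strictly lower triangular matrices, so that (i) holds.
\smallskip

\noindent{\it Type $(2,2,2,2)$.} For $c\in S$, the matrices
$$
\begin{pmatrix}1\\ c\end{pmatrix} y\begin{pmatrix}c&-1\end{pmatrix},\qquad y\in S,
$$
form a subalgebra with zero multiplication. Their diagonals are $(yc,-cy)$. The choice $c=1$ defines $A_3$ and gives (ii). The choice $c=t$ defines $A_4$ and gives (iii).
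\smallskip

\noindent{\it Type $(3,3,3)$.} Put $A_3=gA_1g^{-1}$, where
$$
g=\begin{pmatrix}1&0&0\\1&1&0\\1&t&1\end{pmatrix},\qquad
g^{-1}=\begin{pmatrix}1&0&0\\-1&1&0\\t-1&-t&1\end{pmatrix}.
$$
The conjugates of $ye_{12}$, $ye_{13}$ and $ye_{23}$ have the diagonals
$$
(-y,\,y,\,0),\qquad (yt-y,\,-yt,\,y),\qquad (0,\,-yt,\,ty).
$$
Adding the first, with $yt$ in place of $y$, to the second yields $(-y,0,y)$. This proves (ii), and the third diagonal gives (iii).
\smallskip

\noindent{\it Types $(4,4,2)$ and $(6,3,2)$.} Put $h=d/2$. Name the indices, and also the standard basis columns, $p_1,q_1,\dots,p_h,q_h$ in this order. For the two types respectively, let
$$
(c_{ab})=\begin{pmatrix}1&1\\1&t\end{pmatrix},\qquad
(c_{ab})=\begin{pmatrix}0&1&1\\1&0&1\\1&t&0\end{pmatrix}.
$$
Define columns $u_b$ and rows $w_a$ by
$$
u_b=q_b+\sum_a p_a\,c_{ab},\qquad w_a=p_a^{\mathsf T}-\sum_b c_{ab}\,q_b^{\mathsf T}.
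$$
Then $w_au_b=0$ for all $a$ and $b$. So the span $A_3$ of the matrices $u_b\,y\,w_a$, $y\in S$, has zero multiplication. The diagonal of $u_b\,y\,w_a$ has $c_{ab}y$ in position $p_a$, has $-yc_{ab}$ in position $q_b$, and is zero elsewhere. The entries $c_{ab}=1$ give (ii) for the paths
$$
q_2,\ p_1,\ q_1,\ p_2\qquad\text{and}\qquad q_2,\ p_1,\ q_3,\ p_2,\ q_1,\ p_3,
$$
respectively. The entry $c_{ab}=t$ gives (iii).

For $(6,3,2)$ we still have to define $A_2$ and check (i). Let $A_2$ consist of the strictly block lower triangular matrices for the three blocks $\{p_a,q_a\}$. Then $A_2^3=0$, and $A_1+A_2$ contains every matrix whose diagonal entries and $(q_a,p_a)$ entries are zero. Since $c_{aa}=0$, the matrix $u_a\,y\,w_a$ has zero diagonal. Its $(q_l,p_l)$ entry is $y$ for $l=a$ and zero for $l\neq a$. Hence (i) holds.
\end{proof}

\subsection{Embedding into simple algebras}

By Proposition~\ref{pp:matrix}, $M_d(S)$ is of type $\bn$ as soon as $S$ has a surjective inner derivation.

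\begin{theorem}
Let $\chi(\bn)\leq 0$.
\begin{enumerate}
\item Every $\bfk$-algebra embeds in a simple unital $\bfk$-algebra of type $\bn$.
\label{it:embed}
\item If $\bfk$ has characteristic zero and $W$ is the first Weyl algebra, then the simple Noetherian algebra $M_d(W)$ is of type $\bn$ for some $d\in\{2,3,4,6\}$.
\label{it:weyl}
\end{enumerate}
\label{thm:simple}
\end{theorem}

\begin{proof}
Since $\bn$ dominates an affine type, we may assume that it is affine.

(\ref{it:embed}). Let $B$ be a $\bfk$-algebra and $\tilde B=\bfk\oplus B$ its unitarization. Choose an infinite cardinal $\kappa$ that is at least the $\bfk$-dimension of $\bfk(t)\otimes\tilde B$, and let $U$ be the direct sum of $\kappa$ copies of this space. Then $\dim_\bfk U=\kappa$. The algebra $E=\End_\bfk(U)$ contains multiplication by $t$. It also contains $B$, acting by left multiplication, and the nonzero elements of $B$ have rank $\kappa$.

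We check that $[t,E]=E$. Given $y\in E$, let the variable act on $U\oplus U$ by the matrix $\left(\begin{smallmatrix}t&y\\0&t\end{smallmatrix}\right)$. The first summand is a divisible, hence injective, $\bfk[t]$-submodule. So it has an invariant complement, which has the form $\{(xu,u)\mid u\in U\}$ with $x\in E$. Invariance means that $tx+y=xt$. Thus $y\in[t,E]$.

The operators of rank less than $\kappa$ form an ideal of $E$. The quotient $S$ is simple and unital, since an operator $x$ of rank $\kappa$ satisfies $axb=1$ for suitable $a,b\in E$. The algebra $B$ embeds in $S$, and $[t,S]=S$. So $M_d(S)$ has the required properties by Proposition~\ref{pp:matrix}.

(\ref{it:weyl}). Let $t,\partial$ be the generators of $W$, with $\partial t-t\partial=1$. The formula $[t,t^a\partial^{b+1}]=-(b+1)t^a\partial^b$ shows that $[t,W]=W$. Again Proposition~\ref{pp:matrix} applies.
\end{proof}

Theorems~\ref{thm:nil} and~\ref{thm:simple} together give the classification.

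\begin{coro}
All rings of type $\bn$ are nilpotent if and only if the star of $\bn$ is a Dynkin diagram. The same equivalence holds for algebras over any fixed field.
\end{coro}

\section{Banach algebras of a given type}
\label{sec:banach}

Surjective inner derivations cannot occur in a unital Banach algebra. So the construction of Section~\ref{sec:affine} does not carry over as it stands, and the boundary turns out to move by exactly one step. All Banach algebras are complex, and $B(\calh)$ denotes the bounded operators on an infinite dimensional Hilbert space $\calh$.

\begin{theorem}
There is a unital Banach algebra of type $\bn$ if and only if $\chi(\bn)<0$. In that case $B(\calh)$ is of type $\bn$, with closed summands.
\label{thm:banach}
\end{theorem}

The case $\chi(\bn)>0$ is excluded by Theorem~\ref{thm:nil}. The other two cases are Propositions~\ref{pp:noaffine} and~\ref{pp:wild} below.

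\subsection{Affine types}

We write $\rho$ for the spectral radius. We will use Vesentini's theorem~\cite{Ve}: if $f$ is a holomorphic function with values in a Banach algebra, then $\log\rho(f)$ is subharmonic, or plurisubharmonic in the case of several variables.

\begin{prop}
Let $\chi(\bn)=0$. A unital Banach algebra has no elements $a_1,\dots,a_r$ with $a_i^{n_i}=0$ and $a_1+\cdots+a_r=1$.
\label{pp:noaffine}
\end{prop}

\begin{proof}
Suppose that such elements exist. There are a lattice $\Lambda\subset\CC$, a nonconstant $\Lambda$-elliptic function $\pi$ and distinct numbers $z_1,\dots,z_r$ such that all poles of $\pi$ are simple and all zeros of $\pi-z_i$ have multiplicity $n_i$. For the four types in Eq.~(\ref{eq:affine}), take respectively the Weierstrass function $\wp$ of any lattice, $\wp'$ of the hexagonal lattice, $\wp^2$ of the square lattice and $\wp^3$ of the hexagonal lattice. Then compose with a M\"obius transformation that makes all critical values finite.

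On $\Omega=\CC\setminus\pi^{-1}\{z_1,\dots,z_r,\infty\}$, define the holomorphic $\Lambda$-periodic function
$$
\Theta(u)=\pi'(u)\sum_{i=1}^r\frac{a_i}{\pi(u)-z_i}.
$$
For $u\in\Omega$ and $w\in\CC$, put
$$
h(u,w)=\max\{\re(w\lambda)\mid\lambda\in\operatorname{Spec}\Theta(u)\}=\log\rho\big(e^{w\Theta(u)}\big).
$$
By Vesentini's theorem, $h$ is plurisubharmonic on $\Omega\times\CC$. It also satisfies
\begin{equation}
|h(u,w)-h(u,w')|\leq|w-w'|\,\rho(\Theta(u)),\qquad h(u,\tau w)=\tau h(u,w),\quad \tau\geq0.
\label{eq:homog}
\end{equation}

We first examine $h$ near the punctures. Let $\pi(u_0)=z_i$ and put $\varepsilon=\pi(u)-z_i$. Near $u_0$ we have $\Theta=(\pi'/\varepsilon)(a_i+\varepsilon b)$ with $b=b(u)$ bounded. Since $a_i^{n_i}=0$,
$$
\rho(a_i+\varepsilon b)^{n_i}\leq\|(a_i+\varepsilon b)^{n_i}\|=O(|\varepsilon|)=O(|u-u_0|^{n_i}).
$$
As $\pi'/\varepsilon$ has a simple pole, $\rho(\Theta)$ is bounded near $u_0$. Hence so is $h(\cdot,w)$ for each $w$. Next let $u_0$ be a pole of $\pi$. Since $\sum_i a_i=1$, we have $\Theta=\pi'/\pi+O(|\pi'/\pi^2|)=-(u-u_0)^{-1}+O(1)$ in norm. Therefore, for each $w$,
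\begin{equation}
h(u,w)=-\re\frac{w}{u-u_0}+O(1).
\label{eq:pole}
\end{equation}

It follows that, for fixed $w$, the function $h(\cdot,w)+h(\cdot,-w)$ is bounded and subharmonic on $\Omega/\Lambda$. It extends subharmonically over the finitely many punctures to the compact surface $\CC/\Lambda$, and so it is constant. Thus $h(\cdot,w)$ is both subharmonic and superharmonic, that is, harmonic. By Eq.~(\ref{eq:homog}) and the Poisson formula, $h$ and $h_u=\partial h/\partial u$ are continuous on $\Omega\times\CC$.

A mollification of $h$ is a smooth plurisubharmonic function that is harmonic in $u$. Its Levi matrix is positive semidefinite with $u\bar u$ entry zero, so its $u\bar w$ entry is also zero. Passing to the limit shows that $h_u$ is holomorphic in $w$. By the homogeneity in Eq.~(\ref{eq:homog}), we conclude that $h_u(u,w)=w\,\varphi(u)$ for some function $\varphi$.

Now put $\zeta(u)=h(u,1)-\ii\,h(u,\ii)$, where $\ii=\sqrt{-1}$. Since $h$ is real,
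$$
\frac{\partial\zeta}{\partial\bar u}=\overline{\varphi}-\ii\,\overline{\ii\varphi}=0.
$$
So $\zeta$ is holomorphic and $\Lambda$-periodic on $\Omega$, and it is bounded near the points over the $z_i$. By Eq.~(\ref{eq:pole}), it has a simple pole with residue $-1$ at each pole of $\pi$. This is impossible, because the residues of an elliptic function sum to zero.
\end{proof}

\subsection{Wild types}

A wild type leaves room for one more square-zero corner, and this corner is enough to cover the trace.

\begin{prop}
If $\chi(\bn)<0$, then $B(\calh)$ is a sum of closed subalgebras $A_1,\dots,A_r$ with $A_i^{n_i}=0$.
\label{pp:wild}
\end{prop}

\begin{proof}
Write $C=B(\calh)$, and choose isometries $s_1,s_2\in C$ with orthogonal ranges. We first recall the well-known fact that $C=[s_1,C]+[s_2,C]$. Indeed,
$$
[s_1,-ys_1^*]+[s_2,-ys_2^*]=2y-(s_1ys_1^*+s_2ys_2^*),
$$
and the right hand side is an invertible operator in $y$ because $\|s_1ys_1^*+s_2ys_2^*\|\leq\|y\|$.

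In $S=M_2(C)$, consider
$$
t=\begin{pmatrix}s_1&0\\1&s_2+3\end{pmatrix},\qquad L=\begin{pmatrix}0&C\\0&0\end{pmatrix}.
$$
We claim that $S=[t,S]+L$. For $x=(x_{ab})\in S$, the $(1,1)$, $(2,2)$ and $(2,1)$ entries of $[t,x]$ are
$$
[s_1,x_{11}]-x_{12},\qquad [s_2,x_{22}]+x_{12},\qquad x_{11}-x_{22}+3x_{21}+s_2x_{21}-x_{21}s_1.
$$
We can prescribe the sum of the first two by choosing $x_{11}$ and $x_{22}$, and then each of them by choosing $x_{12}$. We can prescribe the third by choosing $x_{21}$, since $y\mapsto 3y+s_2y-ys_1$ is invertible. This proves the claim.

We may assume that $\bn$ is one of the types in Eq.~(\ref{eq:wild}). Each of them arises from an affine type with first entry $d$, either by adjoining an entry $2$ or by replacing the first entry by $d+1$. Let $A_1,A_2,\ldots\subseteq M_d(S)$ be the subalgebras given by Proposition~\ref{pp:matrix} for this affine type, and let $A'=Le_{11}\subseteq M_d(S)$. By the claim,
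$$
M_d(S)=A'+A_1+A_2+\cdots.
$$
Since $L^2=0$ and $A_1$ is strictly upper triangular, we have
$$
(A')^2=0,\qquad A_1A'=0,\qquad A'A_1\subseteq A_1.
$$
In the first case we use $A'$ as the additional summand. In the second case we replace $A_1$ by the subalgebra $A'+A_1$, whose $(d+1)$-st power is zero. Finally, $M_d(S)=M_{2d}(B(\calh))$ is isomorphic to $B(\calh)$, and taking closures of the summands preserves their nilpotency indices.
\end{proof}

This completes the proof of Theorem~\ref{thm:banach}. We close by displaying the three regimes along a single family of types.

\begin{coro}
Consider sums $A_1+A_2+A_3$ of subrings with $A_1^2=A_2^3=A_3^n=0$.
\begin{enumerate}
\item For $n\leq 5$, every ring that is such a sum is nilpotent.
\item For $n=6$, the algebra of $6\times 6$ matrices over the complex Weyl algebra is such a sum, but no unital Banach algebra is.
\item For $n\geq 7$, the algebra $B(\calh)$ is such a sum.
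\end{enumerate}
\end{coro}

\end{document}
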